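\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ad}{\mathsf{Ad}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\tr}{\mathsf{tr}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kS}{\mathcal{S}}
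\newcommand{\kU}{\mathcal{U}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Integrable spin potentials and semi--stable bundles]{Integrable spin
Calogero--Moser potentials and semi--stable vector bundles on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study identical quantum particles on a line interacting through an arbitrary
irreducible meromorphic matrix-valued pair potential. We show that a cubic
integral of the three-body problem forces the potential to be elliptic,
trigonometric or rational, up to exponential factors. For the exchange
singularity and all but one value of the coupling constant, we list the
elliptic potentials. They are exactly those obtained from semi--stable vector
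bundles by means of the associative Yang--Baxter equation, and they are
completely integrable for any number of particles. Under the same assumptions
we also find all Hermitian integrable potentials vanishing at infinity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix $\tau$ in the upper half-plane. Let $\wp$ and $\zeta$ be the Weierstra\ss{}
functions of the lattice $\ZZ+\tau\ZZ$, let $\vartheta$ be the odd
theta-function, and let
$\sigma(u,x)=\frac{\vartheta'(0)\vartheta(u+x)}{\vartheta(u)\vartheta(x)}$ be the
Kronecker function. Fay's identity for $\sigma$ is responsible for the
integrability of the Calogero--Moser operator with pair potential $c\,\wp(x)$.
There is also a converse: up to an additive constant, $c\,\wp(x)$ and its
degenerations are the only integrable scalar pair potentials for three or more
identical particles. See the work of Oshima and Sekiguchi \cite{OS}, and
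\cite{BP} for the underlying functional equation.

This paper treats the converse problem for particles with spin. Let
$A=\Mat_{n\times n}(\CC)$ with $n\ge2$. A \emph{potential} is a germ of a
meromorphic function $U:(\CC,0)\to A\otimes A$ such that $U^{21}(-x)=U(x)$. It
defines the operators
\begin{equation}\label{E:H}
H_N=\sum_{i=1}^N\partial_i^2-2\sum_{i<j}U^{ij}(x_i-x_j)
\end{equation}
on functions with values in $(\CC^n)^{\otimes N}$. Here upper indices name the
tensor factors in which a matrix acts. We call $U$ \emph{integrable} if $H_3$
commutes with an operator of the usual Calogero--Moser shape
\begin{equation}\label{E:I}
I=\partial_1^3+\partial_2^3+\partial_3^3
-3\sum_{i\ne j}S^{ij}(x_i-x_j)\,\partial_i+3w(x_1,x_2,x_3),
\end{equation}
where $S$ and $w$ are arbitrary meromorphic germs with values in
$A^{\otimes2}$ and $A^{\otimes3}$. We call $U$ \emph{completely integrable} if,
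in addition, every $H_N$ belongs to a commutative algebra of differential
operators whose principal symbols include the $N$ elementary symmetric
polynomials.

Many such potentials come from the associative Yang--Baxter equation (AYBE) of
Polishchuk \cite{Pol}. Following Kirillov, one attaches commuting Dunkl
operators to any unitary solution of AYBE, see \cite{BK} and, for the scalar
case, \cite{BFV}. This was one motivation for the work of Burban and Henrich
\cite{BH}. They constructed a solution $r_B$ from every semi--stable bundle of
degree zero on an elliptic curve, and they suggested that vector bundles should
help to understand the resulting operators of Calogero--Moser type.

Earlier, Polychronakos \cite{P1,P2} had found classical elliptic spin models
twisted by a pair of unitary matrices commuting up to a scalar, and had left
their quantization open. Quantum integrals were constructed by Chalykh
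\cite{Ch} for the isotropic elliptic potential, and by Chalykh and Matushko
\cite{CM} for the potential given by Belavin's $R$-matrix. These works produce
examples. We are not aware of a previous classification in which the dependence
of $U$ on $x$ and on the spins is arbitrary.

Some hypothesis is needed, because $f(x)\,e_{12}\otimes e_{12}$ is integrable
for every even function $f$. Let $\fg\subset\fsl_n$ be the Lie algebra generated
by the traceless parts of the matrices $(1\otimes\ell)U'(x)$, $\ell\in A^*$. We
call $U$ \emph{irreducible} if $\CC^n$ is an irreducible $\fg$-module. We say
that $U$ is of \emph{exchange type} with coupling constant $g\ne0$ if
\begin{equation}\label{E:exchange}
U(x)=\frac{g(g-P)}{x^2}+O(1),
\end{equation}
where $P$ is the flip of $\CC^n\otimes\CC^n$. Such a potential has $\fg=\fsl_n$.
We shall see that, conversely, every integrable potential with a pole and with
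$\fg=\fsl_n$ is of exchange type. An integrable example with $n=2$, coming from
the Atiyah bundle of rank two, is
$$
U=g(g-P)\,\wp+\frac g2\,(\zeta^2-\wp)'\,(h\otimes e_{12}-e_{12}\otimes h)
-\frac g3\,(\zeta^3-3\zeta\wp-\wp')'\,e_{12}\otimes e_{12},
$$
where $h=e_{11}-e_{22}$.

Our results are as follows; the precise statements are Theorems \ref{T:main}
and \ref{T:decay}.
\begin{enumerate}
\item Irreducible integrable potentials satisfy an analogue of the
Belavin--Drinfeld trichotomy \cite{BD}. Such a potential is meromorphic on
$\CC$. Either it is an exponential polynomial, or its poles form a discrete
group, and it is elliptic, trigonometric or rational according to the rank of
this group.
\item For $gn\ne2$, the integrable elliptic potentials of exchange type are
given by a single formula. Each comes from a semi--stable vector bundle, and
every semi--stable bundle of rank $n$ occurs. In degree zero the simplest one is
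$g^2\wp(x)+g\,\partial_xr_B(u,x)|_{u=0}$.
\item All these potentials are completely integrable. Thus one integral for
three particles implies integrability for every $N$. This also gives the
quantum version of the elliptic models of \cite{P1,P2}, for spins in the vector
representation.
\item For $gn\ne2$, the Hermitian integrable potentials of exchange type which
vanish at infinity form two explicit families.
\item The value $g=2/n$ is a true exception: for $n\ge3$ there is an integrable
elliptic potential whose monodromy contains an outer automorphism of $\fsl_n$.
\end{enumerate}

\noindent
The main step is to recover an algebraic curve from $U$. The derivatives of $U$
span a space of Laurent series which is closed under the bracket up to a finite
dimensional error. This is enough to produce a curve with a vector field and a
vector bundle with a connection.

\section{Brief description of the main construction}\label{S:construction}

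For a matrix $X$ we write $X^{(i)}$ for its action in the $i$-th tensor factor,
and we put $x_{ij}=x_i-x_j$. An \emph{exponential polynomial} is a finite sum of
terms $Xx^je^{\mu x}$. Equivalently, it is a germ whose derivatives span a finite
dimensional space. Integrability is preserved by a change of basis of $\CC^n$ and
by the rescalings $U(x)\mapsto c^2U(cx)$.

Let $\Lambda_\tau=\ZZ+\tau\ZZ$. We construct potentials in the following steps.

\begin{itemize}
\item Write $n=dm$ and $\CC^n=\CC^d\otimes\CC^m$. Choose a primitive $d$-th root
of unity $\varepsilon$ and $T_1,T_\tau\in\GL_d(\CC)$ with $T_1^d=T_\tau^d=1$ and
$T_1T_\tau=\varepsilon T_\tau T_1$. For $a,b\in\ZZ/d$ let $T_{ab}$ be a monomial in
$T_1,T_\tau$ on which $\Ad T_1$ and $\Ad T_\tau$ act by $e^{2\pi ia/d}$ and
$e^{2\pi ib/d}$. Belavin's $R$-matrix is
$$
r(u,x)=\frac1d\sum_{a,b\in\ZZ/d}e^{2\pi iax/d}\,
\sigma\Bigl(u+\frac{a\tau-b}d,\,x\Bigr)\,T_{ab}\otimes T_{ab}^{-1}.
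$$
Its residue at $x=0$ is the flip of $\CC^d\otimes\CC^d$. The shifts of $x$ by $1$
and $\tau$ act on it by $\Ad T_1^{(1)}$ and $e^{-2\pi iu}\Ad T_\tau^{(1)}$.

\item Choose one of the following triples $(\varsigma,f,q)$. In the last two
cases $d=1$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \varsigma(\lambda,\mu;x) & f(x) & q(\lambda,\mu)\\ \hline
\text{(E)} & r(\lambda-\mu,x) & \wp(x) & \wp\bigl(d(\lambda-\mu)\bigr)\\
\text{(H)} & \coth x+\frac{\lambda+\mu}{\lambda-\mu} & \sinh^{-2}x
 & \frac{4\lambda\mu}{(\lambda-\mu)^2}\\
\text{(R)} & x^{-1} & x^{-2} & 0
\end{array}
$$

\item Choose a polynomial $p$ and a matrix $M\in\Mat_{m\times m}(\CC)$. In case (E)
we require that no two distinct eigenvalues of $M$ be congruent modulo
$\frac1d\Lambda_\tau$. Put
$$
R(\lambda,\mu;x)=e^{x(p(\lambda)-p(\mu))}\varsigma(\lambda,\mu;x),
\qquad \phi=\partial_xR .
$$
The polar part of $R$ along $\lambda=\mu$ does not depend on $x$. Hence $\phi$ is
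holomorphic for $\lambda,\mu$ in a small neighbourhood $\kN$ of the spectrum of
$M$, and we may substitute the commuting matrices $M^{(1)},M^{(2)}$ for
$\lambda,\mu$.

\item Let $\fz$ be the centralizer of $M$ in $\Mat_{m\times m}(\CC)$, let
$K\in\fz\otimes\fz$ be a symmetric tensor, and let $P'$ be the flip of
$\CC^m\otimes\CC^m$. For $g\ne0$ set
\begin{equation}\label{E:U}
U(x)=g^2f(x)+g\,\phi\bigl(M^{(1)},M^{(2)};x\bigr)P'+K .
\end{equation}
\end{itemize}

\noindent
The next identities are known, see \cite{Pol} and \cite[Section 2]{CM}. The
second one is a form of AYBE. The first one shows that (\ref{E:U}) is a
potential, and it is clearly of exchange type.

\begin{lemma}\label{L:AYBE}
In all three cases $\varsigma^{21}(\mu,\lambda;-x)=-\varsigma(\lambda,\mu;x)$, and
\begin{gather*}
\sum_{\mathrm{cyc}}\varsigma^{12}(\lambda_1,\lambda_2;x_{12})\,
\varsigma^{13}(\lambda_2,\lambda_3;x_{13})=0,\\
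\varsigma(\lambda,\mu;x)\,\varsigma^{21}(\lambda,\mu;-x)=q(\lambda,\mu)-f(x),
\end{gather*}
where the sum is taken over the cyclic permutations of $1,2,3$.
\end{lemma}

\begin{proof}
Cases (H) and (R) are checked directly, as is the first identity in case (E).
Regard the cyclic sum as a function of $x_1$. Its residues cancel and it has the
same quasi-periodicity as $r^{12}(\lambda_1-\lambda_3,x_1)$. So it vanishes for
generic $\lambda_1-\lambda_3$, and hence always.

By the first identity, $r(u,x)r^{21}(u,-x)+\wp(x)$ has no poles in $x$. The periods
act on it by $\Ad T_\omega^{(1)}$, and it commutes with $T_\omega\otimes T_\omega$
for $\omega=1,\tau$. Thus it is a scalar independent of $x$. Taking the trace, we
find that this scalar is
$d^{-2}\sum_{a,b}\wp\bigl(u+\frac{a\tau-b}d\bigr)=\wp(du)$.
\end{proof}

\noindent
We extend automorphisms of $\fg$ to $\hat\fg=\fg\oplus\CC\subset A$ by letting them
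fix $1$.

\begin{theorem}\label{T:main}
\leavevmode
\begin{enumerate}
\item An irreducible integrable potential $U$ extends to a meromorphic function
on $\CC$. If $U$ is holomorphic at $0$, it is an exponential polynomial.
Otherwise $\fg$ is simple, the poles of $U$ are double and form a discrete
subgroup $\Lambda\subset\CC$, and there is a homomorphism
$\theta:\Lambda\to\Aut(\fg)$ such that
$$
U'(x+\omega)=(\theta_\omega\otimes1)\,U'(x)\qquad(\omega\in\Lambda).
$$
If $\Lambda=\ZZ\omega\ne0$, then $\sin^3(\pi x/\omega)\,U'(x)$ is an exponential
polynomial. If $\Lambda=0$, then $x^3U'(x)$ is an exponential polynomial.
\item Let $U$ be an integrable potential of exchange type with $gn\ne2$ and
$\Lambda=\Lambda_\tau$. Then, in a suitable basis of $\CC^n$, it is given by
(\ref{E:U}) in case {\rm(E)}.
\item Every potential (\ref{E:U}) is completely integrable.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:bundles}
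In case (E) the potential (\ref{E:U}) satisfies
$U(x+\omega)=\Ad\rho_\omega^{(1)}\,U(x)$, where
\begin{equation}\label{E:rho}
\rho_1=T_1\otimes e^{p(M)},\qquad\rho_\tau=T_\tau\otimes e^{\tau p(M)-2\pi iM}.
\end{equation}
These matrices define a flat structure on the projectivization of the bundle
$\kS\otimes\kE(e^{-2\pi iM})$ over $\CC/\Lambda_\tau$. Here $\kS$ is stable of rank
$d$, and $\kE(B)$ is the degree zero bundle with constant automorphy factor $B$,
as in \cite{BH}. By Atiyah's classification \cite{At}, every semi--stable bundle
has this form up to a twist by a line bundle. So $(d,\varepsilon,M)$ describes a
semi--stable bundle and $p(M)$ describes a connection on it.
\end{remark}

\section{Proof of the main theorem}

\subsection{Functional equations}
Put $F=U'$ and
$$
U_{ij}=U^{ij}(x_{ij})=U_{ji},\quad F_{ij}=\partial_iU_{ij}=-F_{ji},\quad
u_i=\sum_{j\ne i}U_{ij},\quad \kU=U_{12}+U_{13}+U_{23}.
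$$
Braces denote the anticommutator. All traces, including the partial traces
$\tr_i$, are normalized to take the value $1$ on the identity.

\begin{lemma}\label{L:equations}
The operators $H_3$ and $I$ commute if and only if $S=U+\kappa$ for a constant
$\kappa\in A\otimes A$ and, with $k_i=\sum_{j\ne i}\kappa^{ij}$ and $v_i=u_i+k_i$,
\begin{gather}
\partial_iw=[v_i,\kU]\qquad(i=1,2,3),\label{E:first}\\
\sum_i\{v_i,\partial_i\kU\}=2[w,\kU].\label{E:zero}
\end{gather}
These equations imply
\begin{gather}
\sum_{\mathrm{cyc}}\partial_1^2\,[F_{12},F_{13}]=0,\label{E:Lie}\\
\sum_{\mathrm{cyc}}\partial_1^2\tr(F_{12}F_{13})=0.\label{E:trace}
\end{gather}
\end{lemma}

\begin{proof}
Let $v_i=\sum_{j\ne i}S^{ij}(x_{ij})$. The second order part of $[I,H_3]$ is
$$
6\sum_{i,j}(\partial_jv_i)\partial_i\partial_j-6\sum_i(\partial_iu_i)\partial_i^2 .
$$
The coefficient of $\partial_1^2$ vanishes only if
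$(S'-U')^{12}(x_{12})+(S'-U')^{13}(x_{13})=0$, which forces $S'=U'$. If $S'=U'$,
then
$$
[I,H_3]=6\sum_i\bigl([v_i,\kU]-\partial_iw\bigr)\partial_i
+6\sum_iv_i\,\partial_i\kU-3\sum_i\partial_i^2w-6[w,\kU].
$$
This gives (\ref{E:first}). As $\sum\partial_iv_i=0$, we then have
$\sum\partial_i^2w=\sum[v_i,\partial_i\kU]$, and the remaining term gives
(\ref{E:zero}).

By the identity $\partial_2[v_1,\kU]=\partial_1[v_2,\kU]$, the expression
$\sum_{\mathrm{cyc}}\partial_1[U_{12},U_{13}]$ is a sum of functions each depending
on a single difference $x_{ij}$. By the trace of (\ref{E:zero}), the same holds
for $\sum_{\mathrm{cyc}}\partial_1\tr(U_{12}U_{13})$. Applying
$\partial_1\partial_2\partial_3$, we obtain (\ref{E:Lie}) and (\ref{E:trace}).
\end{proof}

Until the end of Subsection \ref{SS:elliptic}, $U$ is integrable and irreducible.
Then $\fg$ is semisimple, and $F$ takes values in $\hat\fg\otimes\hat\fg$ but not in
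$1\otimes A$. The $\fg$-invariant elements of $\hat\fg\otimes\hat\fg$ are spanned by
$1$ and the Casimir tensors of the simple ideals. In particular they are
symmetric.

\subsection{Poles of an integrable potential}
For $C\in A\otimes A$ put
$$
\Phi_C(Z)=2\{Z,C\}-[[Z,C],C].
$$
If $Z\in A^{\otimes3}$, then $C$ stands for $C^{12}$. Near a generic point of the
plane $x_{12}=\omega$ we use the coordinates $x=x_{12}-\omega$, $x_1+x_2$ and $x_3$,
so that
\begin{equation}\label{E:normal}
2\partial_xw=[v_1-v_2,\kU].
\end{equation}
The function $v_1-v_2$ is regular there. We write $Z$ for its restriction to the
plane, and on the plane we put $y=x_{23}$.

\begin{lemma}\label{L:pole}
Suppose that $U(\omega+x)=Cx^{-2}+O(x^{-1})$, where either $\omega=0$ or $U$ is
meromorphic on $\CC$. Then on the plane $x_{12}=\omega$ we have
\begin{equation}\label{E:pole}
[v_3,C]=0,\qquad[k_1+k_2+k_3,C]=0,\qquad\Phi_C(Z)=0.
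\end{equation}
In particular,
\begin{equation}\label{E:string}
\Phi_C\bigl(F^{13}(y+\omega)-F^{23}(y)\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
If $\omega\ne0$, continue $w$ analytically along a path by means of
(\ref{E:first}). Equation (\ref{E:zero}) persists. By (\ref{E:normal}),
$w=-[Z,C]/(2x)+O(\log x)$. Therefore the tangential derivatives
$\partial_3w=[v_3,\kU]$ and $\sum\partial_iw=[\sum k_i,\kU]$ are $O(x^{-1})$. This
proves the first two relations. The left side of (\ref{E:zero}) is
$\{v_1-v_2,F_{12}\}+O(x^{-2})$, so the terms of order $x^{-3}$ give $\Phi_C(Z)=0$.
Differentiation in $y$ gives (\ref{E:string}).
\end{proof}

\begin{proposition}\label{P:local}
If $U$ has a pole at $0$, then $\fg$ is simple and
$U(x)=(\alpha+\Omega)x^{-2}+O(1)$, where $\alpha\in\CC$ and $\Omega$ is a non-zero
multiple of the Casimir tensor of $\fg$. If moreover $\fg=\fsl_n$, then $U$ is of
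exchange type.
\end{proposition}

\begin{proof}
Let $e$ be the order of the pole of $U$, and let $e'\ge0$ be its order modulo
scalars. We proceed in four steps.

\medskip\noindent$\bullet$
Suppose $e'>0$, and let $\Omega$ be the traceless part of the coefficient of
$x^{-e'}$. By (\ref{E:normal}), $w=o(x^{-e'})$, so $[v_3,\Omega]=0$ on the plane
$x_{12}=0$. Differentiating in $y$, we see that $\Omega$ is $\fg$-invariant. Thus
$\Omega$ is symmetric, $e'$ is even, and $[\Omega^{12},\Omega^{13}]$ is non-zero and
cyclically invariant. With $j=e'+1$, the lowest homogeneous part of
(\ref{E:Lie}) now reads
$\sum_{\mathrm{cyc}}\partial_1^2(x_{12}^{-j}x_{13}^{-j})=0$. The coefficient of
$x^{-j-1}$ in this expression is $j(j-3)(y^{-j})'$. Hence $e'=2$.

So $e'\in\{0,2\}$. The right side of (\ref{E:zero}) is regular if $e'=0$ and is
$O(x^{-3})$ if $e'=2$. If $e>e'$, the leading coefficient of $U$ is a scalar, and
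the terms of order $x^{-e-1}$ in (\ref{E:zero}) give $Z=0$. Then
$F^{13}(y)=F^{23}(y)$, so $F$ takes values in $1\otimes A$, which is false.
Therefore $e=e'=2$ and $U=Cx^{-2}+C'x^{-1}+O(1)$ with $C=\alpha+\Omega$.

\medskip\noindent$\bullet$
The coefficient of $x^{-1}$ in $\partial_3w$ is $\frac12[F^{13}(y)-F^{23}(y),C]$. In
$[v_3,\kU]$ it is the same expression plus $[v_3,C']$. Hence $[v_3,C']=0$ on the
plane, so $C'$ is $\fg$-invariant and thus symmetric. But $U^{21}(-x)=U(x)$ shows
that $C'$ is antisymmetric. Hence $C'=0$.

\medskip\noindent$\bullet$
Since $C$ is invariant, the elements $X\in\fg$ with $\Phi_C(X^{(1)}-X^{(2)})=0$ form
an ideal. By (\ref{E:string}) this ideal is $\fg$. Suppose that $\fg$ is not
simple. Then $\fg=\fa\oplus\fb$, where $\fa\ne0$ and the $\fb$-part $\Omega_\fb$ of
$\Omega$ is non-zero. Accordingly $\CC^n=V_\fa\otimes V_\fb$. For $0\ne X\in\fa$ and
$Y=X^{(1)}-X^{(2)}$ we get
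$$
0=\Phi_C(Y)=\Phi_{C-\Omega_\fb}(Y)+4Y\Omega_\fb .
$$
The first summand acts only in $V_\fa^{\otimes2}$. The second is non-zero and has
zero trace over $V_\fb^{\otimes2}$. This is a contradiction.

\medskip\noindent$\bullet$
If $\fg=\fsl_n$, then $C=\beta-gP$ with $\beta\in\CC$ and $g\ne0$. For $Y$
anticommuting with $P$ we have $\Phi_C(Y)=4(\beta-g^2)Y$. Hence $\beta=g^2$.
\end{proof}

\subsection{Spaces of Laurent series and algebraic curves}
In this subsection $\fa$ is a semisimple Lie algebra or the field $\CC$. In both
cases we write the product as $XY$. For subspaces $\kV,\kW\subset\fa((t))$, the
span of all products is denoted by $\kV\kW$, and $\partial=d/dt$.

The passage from a subalgebra of $\fa((t))$ to a curve goes back to Ostapenko
\cite{Os}. Abedin \cite{Ab} used it to give a new proof of the Belavin--Drinfeld
trichotomy. We need a version for spaces which are not subalgebras. It uses two
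classical facts.
\begin{itemize}
\item A matrix algebra over $\CC$ has a multilinear central polynomial, that is,
one whose values are scalar and not all zero \cite{Fo}.
\item A derivation of a finitely generated domain over $\CC$ preserves its
normalization \cite{Se}.
\end{itemize}

\begin{proposition}\label{P:curve}
Let $\fa$ be a simple Lie algebra or $\CC$. Let $\kW\subset\fa((t))$ be a
$\partial$-stable subspace such that
\begin{itemize}
\item[(a)] $\kW\cap\fa[[t]]$ and $(\kW+\kW\kW)/\kW$ are finite dimensional;
\item[(b)] for all large $e$ and all $X\in\fa$, the space $\kW$ contains an element
$Xt^{-e}+O(t^{1-e})$.
\end{itemize}
Then there are a discrete subgroup $\Lambda\subset\CC$ and a homomorphism
$\theta:\Lambda\to\Aut(\fa)$ with the following properties.
\begin{enumerate}
\item Each $f\in\kW$ is the expansion of a meromorphic function on $\CC$ which is
holomorphic outside $\Lambda$ and satisfies $f(t+\omega)=\theta_\omega f(t)$.
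\item Put $\delta=t$ if $\Lambda=0$, and $\delta=\sin(\pi t/\omega)$ if
$\Lambda=\ZZ\omega\ne0$. In these cases $\delta^ef$ is an exponential polynomial
whenever $f\in\kW\cap t^{-e}\fa[[t]]$ and $e\ge0$.
\item If $\Lambda=0$, there is a diagonalizable derivation $D$ of $\fa$ such that
$e^{-tD}\kW\subset\fa[t,t^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kV=\kW+\kW\kW$. This space is $\partial$-stable, and $\kV\cap\fa[[t]]$ is
finite dimensional.

\medskip\noindent$\bullet$
Write $\kV=\kW+E$, where $E$ is spanned by finitely many products $f_1f_2$ of
elements of $\kW$. By the Jacobi identity or by associativity,
$\kW(f_1f_2)\subset f_1\kV+f_2\kV\subset\kV+f_1E+f_2E$. Hence $\kW\kV\subset\kV+E'$
with $\dim E'<\infty$. Let $\kL$ be the kernel of the multiplication map
$\kW\to\Hom\bigl(E,(\kV+E')/\kV\bigr)$. Then $\kL\kV\subset\kV$. Since $\kL$ has
finite codimension in $\kW$, it satisfies (b).

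\medskip\noindent$\bullet$
Consider the $\partial$-stable ring
$O=\{\varphi\in\CC((t))\mid\varphi\kV\subset\kV\}$. A non-zero element of $O$ cannot
vanish at $t=0$, since its powers would make $\kV\cap\fa[[t]]$ infinite
dimensional. So $O\cap\CC[[t]]=\CC$.

By Burnside's theorem the multiplication operators generate $\End(\fa)$.
Substitute suitable monomials into a multilinear central polynomial. We obtain a
multilinear central polynomial which takes the value $1$ on the operators of
multiplication by certain $X_1,\dots,X_k\in\fa$. Now replace each $X_i$ by an
element of $\kL$ with leading term $X_it^{-e_i}$. The result is a scalar series
with leading term $t^{-(e_1+\dots+e_k)}$ which preserves $\kV$. Thus $O$ contains
elements with poles of every large order.

\medskip\noindent$\bullet$
Let $\varphi\in O$ have a pole of order $e>0$. Counting leading terms, we see that
$O$ and $\kV$ are finite $\CC[\varphi]$-modules of ranks $e$ and $e\dim\fa$. So the
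field of fractions $\KK$ of $O$ is the function field of a smooth projective
curve $\Sigma$. The $t$-adic valuation defines a point $o\in\Sigma$ with completed
local ring $\CC[[t]]$. As $\varphi$ has degree $e$, its only pole is $o$. Therefore
the normalization $\widetilde O$ of $O$ is the ring of regular functions on
$\Sigma\setminus\{o\}$.

Since $\partial$ preserves $\widetilde O$ and $\CC[[t]]$, it is a regular vector
field on $\Sigma$, and it does not vanish at $o$. Hence $\Sigma$ is elliptic, or
$\Sigma=\mathbb P^1$ and $\partial$ has two simple zeros or one double zero. The flow
of $\partial$ starting at $o$ identifies the complement of the zeros with
$\CC/\Lambda$, where $\Lambda$ has rank $2$, $1$ or $0$ respectively. Under this
identification $t$ is the standard coordinate.

\medskip\noindent$\bullet$
The space $\KK\kV$ has dimension $\dim\fa$ over $\KK$, and by (b) the space $\kW$
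spans $\fa((t))$ over $\CC((t))$. So $\KK\kV=\KK\kW$ is an algebra and
$\KK\kV\otimes_\KK\CC((t))=\fa((t))$. Consequently $\widetilde O\kV$ and $\fa[[t]]$
glue to a vector bundle $\kE$ on $\Sigma$, and $\partial$ acts on its sections. Over
$\CC/\Lambda$ this is a holomorphic connection, whose flat sections at $o$ are the
constants $\fa$. They trivialize the pull-back of $\kE$ to $\CC$. This proves (1),
with $\theta$ the monodromy. The maps $\theta_\omega$ are automorphisms of $\fa$
because $\KK\kV$ is closed under the product.

\medskip\noindent$\bullet$
Let $\Sigma=\mathbb P^1$, let $\Delta$ be the divisor of zeros of $\partial$, and let
$f$ be as in (2). Then $t^ef$, respectively $(e^{2\pi it/\omega}-1)^ef$, belongs to
$H^0(\kE(j\Delta))$ for some $j$. This space is finite dimensional and
$\partial$-stable, which proves (2).

Finally let $\Lambda=0$, so that $\KK=\CC(t)$, and put
$\fa_\mu=\{X\in\fa\mid Xe^{\mu t}\in\KK\kV\}$. The space $\KK\kV$ is
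$\partial$-stable and is spanned by exponential polynomials. Hence
$\KK\kV=\bigoplus_\mu\KK e^{\mu t}\fa_\mu$. The spaces $\fa_\mu$ span $\fa$ and their
dimensions add up to $\dim\fa$. So they form a grading of $\fa$, and we let $D$ act
on $\fa_\mu$ by $\mu$.
\end{proof}

\noindent
For series without poles we use the following lemma instead.

\begin{lemma}\label{L:regular}
Let $W_0\subset\fa[[t]]$ be a finite dimensional space whose Taylor coefficients
generate $\fa$, and put $W_j=W_0+\partial W_0+\dots+\partial^jW_0$. Suppose that
$\partial^2(W_jW_j)\subset W_{j+2}+E$ for all $j$, where $E$ is a fixed finite
dimensional space. Then $\kW=\bigcup_jW_j$ is finite dimensional.
\end{lemma}

\begin{proof}
The preimage of $W_{j+2}+E$ under $\partial^2$ contains both $W_j$ and $W_jW_j$.
Hence there is a constant $c$ such that
\begin{equation}\label{E:defect}
\dim(W_j+W_jW_j)\le\dim W_j+c\qquad\text{for all }j.
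\end{equation}
Let $\fa_e$ be the space of $X\in\fa$ such that $\kW$ contains an element
$Xt^e+O(t^{e+1})$. As $\kW$ is $\partial$-stable, these spaces decrease, and so they
stabilize at some $\fa_\infty$. By (\ref{E:defect}), $\kW$ has finite codimension
in $\kW+\kW\kW$. Therefore $\fa_0\fa_\infty\subset\fa_\infty$, and $\fa_\infty$ is an
ideal. If it is zero, we are done. Otherwise we project onto it and may assume
that $\fa_e=\fa$ for all $e$.

Choose bases $X_a$ and $X^a$ of $\fa$ such that $\sum_aX_a(X^aY)=Y$ for all $Y$. In
the Lie case these are dual bases for the Killing form. Fix $e$, and choose
$f_a,f^a\in\kW$ with leading terms $X_a$ and $X^at^e$. The operator
$Tf=\sum_af_a(f^af)$ raises the order of every series by exactly $e$. For large
$j$, inequality (\ref{E:defect}) gives
$$
\dim(W_j+TW_j)\le\dim W_j+c+c\dim\fa .
$$
On the other hand, $TW_j\subset t^e\fa[[t]]$ has the same dimension as $W_j$, and for
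large $j$ the space $W_j$ maps onto $\fa[[t]]/t^e\fa[[t]]$. So the left side is at
least $\dim W_j+e\dim\fa$. For $e>2c$ this is a contradiction.
\end{proof}

\subsection{The trichotomy}
We now prove Theorem \ref{T:main}(1). Write
$$
F(x)=G(x)+b(x)\otimes1-1\otimes b(-x)+s(x),
$$
where $G$, $b$ and $s$ take values in $\fg\otimes\fg$, $\fg$ and $\CC$. Let $W_0$ be the
span of $b$ and of the functions $(1\otimes\ell)G$, $\ell\in A^*$. Let
$\kW\subset\fg((t))$ be the span of $W_0$ and all its derivatives.

Put $x_1=t$ in (\ref{E:Lie}), project the first tensor factor to $\fg$, and apply
linear forms to the other two factors. For $f_1,f_2\in W_0$ we find that
$$
\partial_t^2\,[f_1(t-x_2),f_2(t-x_3)]
$$
is a linear combination of the functions $(\partial^jf)(t-x_2)$ and
$(\partial^jf)(t-x_3)$ with $f\in W_0$ and $j\le2$. The coefficients are meromorphic
functions of $x_{23}$, and they are holomorphic if $U$ is. Expanding in powers of
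$x_{23}$ and $x_3$, we obtain
\begin{equation}\label{E:closed}
\partial^2[\kW,\kW]\subset\kW.
\end{equation}
Equation (\ref{E:trace}) takes the form
\begin{equation}\label{E:scalar}
\sum_{\mathrm{cyc}}\partial_1^2\bigl(s(x_{12})s(x_{13})\bigr)
=-\sum_{\mathrm{cyc}}\partial_1^2\tr\bigl(b(x_{12})b(x_{13})\bigr).
\end{equation}

\medskip\noindent
\textbf{Potentials without a pole}. Differentiate at most $j$ times in each of
$x_2$ and $x_3$ at $x_2=x_3=0$. This gives $\partial^2[W_j,W_j]\subset W_{j+2}$. By Lemma
\ref{L:regular}, $G$ and $b$ are exponential polynomials. Then the Taylor
coefficients in $x_2,x_3$ of the right side of (\ref{E:scalar}) lie in a finite
dimensional space of functions of $x_1$. If $s\ne0$, we can therefore apply Lemma
\ref{L:regular} to $\fa=\CC$ and $W_0=\CC s$. Hence $s$, and with it $U$, is an
exponential polynomial.

\medskip\noindent
\textbf{Potentials with a pole}. By Proposition \ref{P:local}, $\fg$ is simple,
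$b$ is holomorphic at $0$, $G=-2\Omega x^{-3}+O(1)$ and $s=-2\alpha x^{-3}+O(1)$.

We first show that $b$ is an exponential polynomial. Project (\ref{E:Lie}) to
$\fg\otimes\fg\otimes\CC$ and expand in $x_3$. Every linear combination $\beta$ of $b$
and its derivatives then satisfies
$$
\partial_1^2\bigl[G(x_{12}),\beta(x_1)^{(1)}\bigr]
+\partial_2^2\bigl[G(x_{12}),\beta(x_2)^{(2)}\bigr]=0.
$$
Let $\beta=Xt^e+\dots$ with $X\ne0$. Since $[\Omega,X^{(1)}]=-[\Omega,X^{(2)}]\ne0$, the
terms of lowest degree give
$\partial_1^2(x_1^ex_{12}^{-3})=\partial_2^2(x_2^ex_{12}^{-3})$. For $e\ge5$ this fails
at $x_2=0$. So the space of all $\beta$ is finite dimensional, as required.

It follows that $\kW\cap\fg[[t]]$ is finite dimensional. The space $\kW$ is a
finitely generated $\CC[\partial]$-module, so it has finite codimension in its
preimage under $\partial^2$. Thus (\ref{E:closed}) gives the rest of condition (a)
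in Proposition \ref{P:curve}. Condition (b) holds because $\Omega$ is
non-degenerate. We obtain $\Lambda$ and $\theta$ such that $G+b\otimes1$ is
meromorphic on $\CC$, has its poles exactly at $\Lambda$, and is transformed by
$\theta_\omega\otimes1$ under the shift by $\omega\in\Lambda$.

We treat $s$ in the same way, using (\ref{E:scalar}). If $\alpha=0$, then $s$ is an
exponential polynomial by Lemma \ref{L:regular}. If $\alpha\ne0$, Proposition
\ref{P:curve} with $\fa=\CC$ shows that $s$ is meromorphic on $\CC$ and that its poles
form a group $\Lambda'$ of periods of $s$. In both cases every polar part of $F$ is
a multiple of $(x-\omega)^{-3}$. Hence $U$ is meromorphic on $\CC$ with double poles.

Let $\omega$ be a pole of $U$, with leading coefficient $C_\omega$. If
$\omega\notin\Lambda$, then $C_\omega$ is a scalar. Equation (\ref{E:string}) then gives
$F^{13}(y+\omega)=F^{23}(y)$, which is impossible. So $\omega\in\Lambda$, and $C_\omega$
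is the sum of a scalar and $(\theta_\omega\otimes1)\Omega$. Therefore
$\Phi_{C_\omega}$ commutes with the adjoint action of the elements
$(\theta_\omega X)^{(1)}+X^{(2)}$, $X\in\fg$. Put $a(y)=s(y)-b(-y)$. The argument of
$\Phi_{C_\omega}$ in (\ref{E:string}) is the sum of
$\bigl(a(y+\omega)-a(y)\bigr)^{(3)}$ and of terms
$\bigl((\theta_\omega X)^{(1)}-X^{(2)}\bigr)Y^{(3)}$ with $X\in\fg$. Taking the invariant
part of (\ref{E:string}), we get $a(y+\omega)=a(y)$.

Thus $F(x+\omega)=(\theta_\omega\otimes1)F(x)$, and $\Lambda'=\Lambda$ if $\alpha\ne0$. The
assertions for $\Lambda$ of rank at most one follow from Proposition
\ref{P:curve}(2). \qed

\subsection{Elliptic potentials and semi--stable bundles}\label{SS:elliptic}
Let $Q=\sum_{a,b}e_{ab}\otimes e_{ab}$. This matrix has rank one and $Q^2=nQ$.

\begin{proposition}\label{P:inner}
Let $U$ be an integrable potential of exchange type with $gn\ne2$. Then every
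$\theta_\omega$ is inner, and $U(x+\omega)=(\theta_\omega\otimes1)U(x)$.
\end{proposition}

\begin{proof}
Fix $\omega\in\Lambda$. Write $\theta=\theta_\omega$,
$C=(\theta\otimes1)(g^2-gP)$ and $\Phi=\Phi_C$. By (\ref{E:string}), $\Phi$ vanishes on
$Y=(\theta X)^{(1)}-X^{(2)}$ for all $X\in\fsl_n$.

Suppose that $\theta$ is outer, so that $n\ge3$. After a conjugation in the first
tensor factor we have $Y=-(X^t)^{(1)}-X^{(2)}$ and $C=g(g-\frac2n)+gQ$. Then
$$
0=\Phi(Y)=4g\bigl(g-\tfrac2n\bigr)Y+\Phi_{gQ}(Y).
$$
The last term has rank at most two, while $Y$ is invertible for generic $X$. So
$gn=2$, contrary to the assumption.

Thus $\theta=\Ad\rho$ and $C=g(g-P_\omega)$, where $P_\omega=\Ad\rho^{(1)}P$. The map
$\Phi$ kills the elements anticommuting with $P_\omega$, and it multiplies those
commuting with $P_\omega$ by $4C$. The image of $g-P$ is $(\CC^n)^{\otimes2}$, the
symmetric square, or the exterior square. In the last case $g=1$ and so $n\ge3$.
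Hence $\mathfrak{gl}_n$ acts faithfully on this image. For $X,Y\in A$ we conclude
that
\begin{equation}\label{E:test}
\begin{aligned}
{}[X^{(1)}+Y^{(2)},C]=0&\iff X-\theta Y\in\CC,\\
\Phi(X^{(1)}-Y^{(2)})=0&\iff X=\theta Y.
\end{aligned}
\end{equation}

By Theorem \ref{T:main}(1), $c=U(x+\omega)-(\theta\otimes1)U(x)$ is constant. We must
show that $c=0$. Put $D=\theta\otimes1-1$ and $\bar\kappa=\kappa^{21}$. By
(\ref{E:pole}), the element $\sum k_i=\sum_{i<j}(\kappa+\bar\kappa)^{ij}$ commutes with
$P_\omega$. It also commutes with $P^{12}$, and hence with
$P_\omega P=\rho\otimes\rho^{-1}$. Taking the trace over the second factor, we get
$$
D(\kappa+\bar\kappa)+(\theta\mu-\mu)\otimes1=0,\qquad\mu=\tr_2(\kappa+\bar\kappa).
$$
One more partial trace gives $\theta\mu=\mu$. So $D\bar\kappa=-D\kappa$.

In view of (\ref{E:test}), the other two relations in (\ref{E:pole}) now read
\begin{equation}\label{E:constants}
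c+D\kappa\in1\otimes A,\qquad
\Phi\bigl((c-D\kappa)^{13}+(\kappa-\bar\kappa)^{12}\bigr)=0.
\end{equation}
The part of the second relation which is traceless in the third factor shows
that $c-D\kappa\in A\otimes1$. Since $D\kappa\in\fsl_n\otimes A$, it follows that
$$
D\kappa=\gamma\otimes1,\qquad c=(\beta-\gamma)\otimes1,
$$
where $\beta\in\CC$, $\gamma=\theta\nu-\nu$ and $\nu=\tr_2\kappa$. The tensor
$\kappa-\bar\kappa-2(\nu^{(1)}-\nu^{(2)})$ is antisymmetric and is killed by $D$. So it
anticommutes with $P_\omega$. The second relation in (\ref{E:constants}) reduces to
$\Phi\bigl((\beta-2\gamma+2\nu)^{(1)}-2\nu^{(2)}\bigr)=0$, that is, to $\beta=4\gamma$. As
$\gamma$ is traceless, $\beta=\gamma=0$ and $c=0$.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{T:main}(2)}. Call an entire function $\Psi:\CC\to A$ a
\emph{section} if $\Psi(x+\omega)=\theta_\omega\Psi(x)$ for all $\omega\in\Lambda$.

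\medskip\noindent$\bullet$
Every section is constant. Indeed, by Proposition \ref{P:inner} the function
\begin{equation}\label{E:residue}
\tr_1\Bigl(\Psi(x)^{(1)}\bigl(g^2\wp(x)-U(x)\bigr)\Bigr)
\end{equation}
is elliptic. Modulo $\Lambda$ its only pole is $0$, with residue $\frac gn\Psi'(0)$. So
$\Psi'(0)=0$. The derivatives of $\Psi$ are sections too, and the claim follows.

\medskip\noindent$\bullet$
For $\omega=1,\tau$ write $\theta_\omega=\Ad\rho_\omega$. Then
$\rho_1\rho_\tau=\varepsilon\rho_\tau\rho_1$ with $\varepsilon^n=1$. Let $d$ be the order of
$\varepsilon$. Choose a polynomial $L_\omega$ in $\rho_\omega^d$ such that
$e^{dL_\omega}=\rho_\omega^d$. It commutes with $\rho_1$ and $\rho_\tau$. The matrices
$T_\omega=\rho_\omega e^{-L_\omega}$ satisfy the relations of Section
\ref{S:construction} and generate a copy of $\Mat_{d\times d}(\CC)$. So
$\CC^n=\CC^d\otimes\CC^m$, and $L_1,L_\tau$ are commuting operators on $\CC^m$. Put
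$$
L=L_1,\qquad M=\frac{\tau L_1-L_\tau}{2\pi i}.
$$

\medskip\noindent$\bullet$
Let $\lambda,\lambda'$ be eigenvalues of $M$ with $\lambda-\lambda'=(b-a\tau)/d$, where
$a,b\in\ZZ$. Using a common eigenvector and a common left eigenvector of $M$ and $L$,
we find a matrix $Y\ne0$ with $[M,Y]=(\lambda-\lambda')Y$ and $[L,Y]=\nu Y$ for some
$\nu\in\CC$. Then $e^{(\nu+2\pi ia/d)x}\,T_{ab}\otimes Y$ is a section, and so it is
constant. Hence $T_{ab}\otimes Y$ commutes with $\rho_1$ and $\rho_\tau$, and therefore
with $M$. This gives $\lambda=\lambda'$. Thus $M$ satisfies the condition of Section
\ref{S:construction}.

\medskip\noindent$\bullet$
If $Y$ commutes with $M$, then $1\otimes e^{xL}Ye^{-xL}$ is a section. So $Y$ commutes
with $L$. By the double centralizer theorem, $L=p(M)$ for a polynomial $p$. Now
$\rho_1$ and $\rho_\tau$ are given by (\ref{E:rho}), and their common centralizer is
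$\fz$.

\medskip\noindent$\bullet$
Let $U_0$ be the potential (\ref{E:U}) with these data and $K=0$. The difference
$U-U_0$ is entire, and its components $(1\otimes\ell)(U-U_0)$ are sections. So it is
a constant in $\fz\otimes A$. Being symmetric, it belongs to $\fz\otimes\fz$. \qed

\subsection{Dunkl operators and the associative Yang--Baxter equation}
We prove Theorem \ref{T:main}(3). The idea of substituting Dunkl operators into
classical Hamiltonians is due to Etingof, Felder, Ma and Veselov \cite{EFMV}. It
was adapted to spin systems in \cite{Ch} and to $R$-matrices in \cite{CM}. In these
papers the spectral variables are finally set to zero. We evaluate them at the
matrix $M$ instead.

Let $\hat s_{ij}$ interchange $x_i$ and $x_j$ together with the $i$-th and $j$-th
copies of $\CC^d$. It does not act on the parameters $\lambda_1,\dots,\lambda_N$. Put
$q_{ij}=g^2q(\lambda_i,\lambda_j)$ and
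$$
t_{ij}=R^{ij}(\lambda_i,\lambda_j;x_{ij})\,\hat s_{ij},\qquad
y_i=\partial_i-g\sum_{j\ne i}t_{ij}.
$$
The operators $t_{ij}$ are obtained from those for $p=0$ by conjugation with
$\exp\bigl(\sum p(\lambda_i)x_i\bigr)$. So Lemma \ref{L:AYBE} gives
\begin{equation}\label{E:FK}
t_{ji}=-t_{ij},\qquad t_{ij}t_{jk}+t_{jk}t_{ki}+t_{ki}t_{ij}=0,\qquad
g^2t_{ij}^2=q_{ij}-g^2f(x_{ij}).
\end{equation}
Moreover, $t_{ij}$ commutes with $\partial_i+\partial_j$, $\partial_k$ and $t_{kl}$ for
$k,l\notin\{i,j\}$. It follows that the $y_i$ commute and that
\begin{equation}\label{E:square}
\sum_iy_i^2-2\sum_{i<j}q_{ij}=\sum_i\partial_i^2
-2\sum_{i<j}\Bigl(g^2f(x_{ij})+g\,\phi^{ij}(\lambda_i,\lambda_j;x_{ij})\,\hat s_{ij}\Bigr).
\end{equation}
Define commuting operators $D_k$ by
$$
\sum_{k=0}^ND_kz^{N-k}=\sum_\Gamma\ \prod_{\{i,j\}\in\Gamma}q_{ij}
\prod_{l\text{ unmatched}}(z+y_l),
$$
where $\Gamma$ runs over the partial matchings of $\{1,\dots,N\}$.

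\begin{lemma}
The coefficients of $D_k$ are holomorphic in $(\lambda_1,\dots,\lambda_N)\in\kN^N$.
\end{lemma}

\begin{proof}
Poles can occur only along the divisors $\lambda_i=\lambda_j$. By symmetry it suffices
to consider a generic point of $\lambda_1=\lambda_2$. There the operators $y_1+y_2$,
$(\lambda_1-\lambda_2)y_1$ and $y_3,\dots,y_N$ are regular. By (\ref{E:square}),
$y_1^2+y_2^2-2q_{12}$ is regular, and hence so is $y_1y_2+q_{12}$.

The matchings in which $1$ and $2$ are both unmatched, or are matched to each
other, combine into regular multiples of $(z+y_1)(z+y_2)+q_{12}$. Those in which
exactly one of them is unmatched combine into regular multiples of
$$
q_{2j}(z+y_1)+q_{1j}(z+y_2)=q_{1j}(2z+y_1+y_2)+(q_{2j}-q_{1j})(z+y_1).
$$
Both expressions are regular, and so are all the remaining terms.
\end{proof}

Now substitute for $\lambda_i$ the matrix $M^{(i)}$ acting on $(\CC^m)^{\otimes N}$. This
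is a ring homomorphism, so the resulting operators $D_k(M)$ commute. They are
invariant under simultaneous permutations of the coordinates and of the factors
of $(\CC^n)^{\otimes N}$. Hence they preserve the space of invariant vector-valued
functions. On this space a permutation of the coordinates and of the factors
$\CC^d$ acts as the inverse permutation of the factors $\CC^m$. So $D_k(M)$ acts there
as a matrix differential operator $I_k$, whose principal symbol is the $k$-th
elementary symmetric polynomial. Invariant functions have arbitrary jets at a
generic point, and therefore the $I_k$ commute.

The matrix $\widehat K=\sum_{i<j}K^{ij}$ commutes with all $M^{(i)}$ and $\hat s_{ij}$,
and it preserves the invariant functions. Hence it commutes with all $I_k$. By
(\ref{E:square}),
$$
H_N=I_1^2-2I_2-2\widehat K,\qquad I_1=\partial_1+\dots+\partial_N .
$$

It remains to find an integral of the form (\ref{E:I}). For $N=3$ consider
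$$
D_1^3-3D_1D_2+3D_3=\sum_iy_i^3-3\sum_{i<j}q_{ij}(y_i+y_j).
$$
Modulo operators of order zero, the terms involving all three indices add up to
$g^2(\partial_1+\partial_2+\partial_3)\sum t_{ij}t_{ik}$, where the sum is taken over distinct
$i,j,k$. This vanishes by (\ref{E:FK}). The terms involving one pair of indices
are the same as for $N=2$. In that case they give
$I_1^3-3I_1I_2=\partial_1^3+\partial_2^3-3(U(x_{12})-K)(\partial_1+\partial_2)$. So
$I_1^3-3I_1I_2+3I_3$ has the form (\ref{E:I}) with $S=U-K$. \qed

\section{Computations of integrable potentials}

\subsection{Potentials obtained from a diagonal matrix and from a Jordan block}
Take case (E) with $d=1$, and put $B=e^{2\pi iM}$. Up to a constant factor, the
solution of AYBE constructed in \cite{BH} is
$$
r_B(u,x)=\sigma\bigl(u+M^{(1)}-M^{(2)},x\bigr)P .
$$
Indeed, for diagonal $M$ this is the formula of \cite[Section 4.1]{BH}. The general
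case follows because $r_B$ is analytic in $B$ and compatible with conjugation. So
for $p=0$ and $K=0$, formula (\ref{E:U}) becomes
$g^2\wp(x)+g\,\partial_xr_B(u,x)|_{u=0}$.

\begin{example}\label{X:diag}
Let $M=\mathsf{diag}(\lambda_1,\dots,\lambda_n)$ and $\nu_k=p(\lambda_k)$. After a change
of $K$ we have
$$
U(x)=g^2\wp(x)+g\sum_{k,l}\phi_{kl}(x)\,e_{kl}\otimes e_{lk}+K,
$$
where $\phi_{kl}=\partial_x\bigl(e^{(\nu_k-\nu_l)x}\sigma(\lambda_k-\lambda_l,x)\bigr)$ if
$\lambda_k\ne\lambda_l$, and $\phi_{kl}=-\wp$ otherwise.
\end{example}

\begin{example}\label{X:Jordan}
Let $n=2$, $M=e_{12}$ and $p(\lambda)=c\lambda$. Put
$z(x)=\zeta(x)+\bigl(c-2\zeta(\frac12)\bigr)x$. Then
$$
e^{cux}\sigma(u,x)=\frac1u+z+\frac u2(z^2-\wp)+\frac{u^2}6(z^3-3z\wp-\wp')+O(u^3).
$$
For $u=M^{(1)}-M^{(2)}$ we have $uP=h\otimes e_{12}-e_{12}\otimes h$,
$u^2P=-2e_{12}\otimes e_{12}$ and $u^3=0$. Hence
\begin{align*}
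U={}&g^2\wp+gz'P+\frac g2(z^2-\wp)'(h\otimes e_{12}-e_{12}\otimes h)\\
&-\frac g3(z^3-3z\wp-\wp')'\,e_{12}\otimes e_{12}+K .
\end{align*}
The choice $z=\zeta$, $K=0$ gives the example in the Introduction.
\end{example}

\begin{example}
For $n=2$ every irreducible potential has $\fg=\fsl_2$. So for $g\ne1$ the
irreducible integrable elliptic potentials of spin one half are those of
Examples \ref{X:diag} and \ref{X:Jordan}, together with the eight-vertex potential
$g^2\wp(x)+g\,\partial_xr(u,x)|_{u=0}+\mathrm{const}$, which has $d=2$.
\end{example}

\subsection{Potentials vanishing at infinity}
We now turn to scattering systems on the real line.

\begin{theorem}\label{T:decay}
Let $U$ be an integrable potential of exchange type with $gn\ne2$. Suppose that
$U(x)$ is Hermitian for real $x$ and tends to $0$ as $x\to\pm\infty$. Then $g$ is real
and, after a real rescaling, $U$ is one of the potentials
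\begin{align}
&\frac{g^2}{x^2}+g\,\partial_x\Bigl(\frac{e^{x(L^{(1)}-L^{(2)})}}x\Bigr)P,
\label{E:rat}\\
&\frac{g^2}{\sinh^2x}+g\,\partial_x\Bigl(e^{(i\nu-1)x(E^{(1)}-E^{(2)})}
\bigl(\coth x+E^{(1)}-E^{(2)}\bigr)\Bigr)P.\label{E:hyp}
\end{align}
Here $L$ is skew-Hermitian, $E$ is an orthogonal projector and $\nu\in\RR$.
Conversely, for real $g\ne0$ these potentials are Hermitian, vanish at infinity
and are completely integrable.
\end{theorem}

\begin{proof}
Formula (\ref{E:rat}) is case (R) of (\ref{E:U}) with $M=L$ and $p(\lambda)=\lambda$.
Formula (\ref{E:hyp}) is case (H) with $M=E$, $p(1)-p(0)=i\nu-1$ and
$p'(0)=p'(1)=0$. Where $E^{(1)}-E^{(2)}=\pm1$, the function differentiated in
(\ref{E:hyp}) equals $e^{\pm i\nu x}/\sinh x$. This proves the converse statement.

Let $U$ be as in the theorem. By (\ref{E:exchange}), $g$ is real. By Proposition
\ref{P:inner}, the function $\tr\bigl(U(x)^2\bigr)$ is $\Lambda$-periodic. It is not
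identically zero, and it tends to zero along $\RR$. If $\Lambda$ had rank two or
contained a non-zero real number, the real flow on $\CC/\Lambda$ would be recurrent,
which is impossible. Since $\overline\Lambda=\Lambda$, we may assume that $\Lambda=0$ or
$\Lambda=\pi i\ZZ$.

We use the following standard fact. If an exponential polynomial is
$o(|x|^je^{c|x|})$ as $x\to\pm\infty$, then so is each of its terms.

\medskip\noindent$\bullet$
Let $\Lambda=0$. Write the derivation in Proposition \ref{P:curve}(3) as $\ad L$, and
let $U_0$ be given by (\ref{E:rat}) with this matrix $L$. Consider $U'-U_0'$, which
has no pole. Its part in $\fsl_n\otimes A$ is obtained by applying
$e^{x\ad L}\otimes1$ to a Laurent polynomial. Its part in $1\otimes A$ is the sum of a
Laurent polynomial and an exponential polynomial, by the description of $b$ and
$s$ in the proof of Theorem \ref{T:main}(1). Hence $U-U_0$ is an exponential
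polynomial.

The terms $Xx^je^{\mu x}$ of $x^2U_0$ have $j\le1$, and those of $x^2(U-U_0)$ have
$j\ge2$. Since $x^2U=o(x^2)$, we get $U=U_0$. The terms of $x^2U$ with $j=0$ add up to
$g^2-g(e^{x\ad L}\otimes1)P$, and this must be Hermitian for real $x$. So $L+L^*$ is a
scalar, which we may take to be zero.

\medskip\noindent$\bullet$
Let $\Lambda=\pi i\ZZ$ and $\theta_{\pi i}=\Ad\rho$, and write $\rho=e^{\pi iL}$. The function
$\sinh^2x\cdot(e^{-x\ad L}\otimes1)U(x)$ is entire and $\pi i$-periodic. By Theorem
\ref{T:main}(1) it grows at most exponentially, so it is a Laurent polynomial in
$e^{2x}$. Thus $\sinh^2x\cdot U(x)$ is an exponential polynomial. It follows that $U$
decays exponentially in horizontal strips.

Replace $\wp$ by $\sinh^{-2}x$ in (\ref{E:residue}) and integrate over the boundary of
a period strip. As before, we find that every section which is bounded in
horizontal strips is constant.

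The relation $U(\bar x)=U(x)^*$ shows that $\rho^*$ is proportional to $\rho$. So we may
assume that $\rho$ is Hermitian and, in a suitable orthonormal basis, diagonal. If
$\chi=\rho_{aa}/\rho_{bb}$ is positive, then $\exp\bigl(x\log\chi/(\pi i)\bigr)e_{ab}$ is a
section bounded in horizontal strips, and so $\chi=1$. Thus $\rho$ has at most one
eigenvalue of each sign. It is therefore proportional to $e^{\pi i(i\nu-1)E}$ for
some orthogonal projector $E$ and some $\nu\in\RR$. The potential (\ref{E:hyp}) now
has the same monodromy and the same polar parts as $U$. The components of their
difference are decaying sections, so they vanish.
\end{proof}

\subsection{The exceptional coupling constant}
The assumption $gn\ne2$ in Theorem \ref{T:main}(2) cannot be dropped.

\begin{proposition}
Let $n\ge3$ and $g=2/n$, and let $\omega\notin\Lambda_\tau$ be a half-period of $\wp$.
Then
$$
U(x)=g(g-P)\,\wp(x)+gQ\,\wp(x+\omega)
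$$
is integrable. It has $\theta_\omega X=-X^t$, so it is not of the form (\ref{E:U}).
\end{proposition}

\begin{proof}
Put $C^0=g(g-P)$ and $C^1=gQ$, with upper indices in $\ZZ/2$. The automorphism
$X\mapsto-X^t$ of $\fsl_n$, acting in the first factor, interchanges them. This
proves the last assertion. We verify (\ref{E:first}) and (\ref{E:zero}) with
$\kappa=0$.

\medskip\noindent$\bullet$
For $\epsilon\in(\ZZ/2)^3$ modulo the diagonal, let $C^\epsilon_{ij}$ be
$C^{\epsilon_i+\epsilon_j}$ acting in the factors $i,j$. We have
$Q^{13}Q^{23}=Q^{13}P^{12}=P^{12}Q^{23}$. From these relations and those of the
symmetric group we get
$$
T^\epsilon:=[C^\epsilon_{12},C^\epsilon_{23}]=[C^\epsilon_{23},C^\epsilon_{31}]
=[C^\epsilon_{31},C^\epsilon_{12}].
$$
The function
$\chi=-\wp(x_{23})\bigl(\zeta(x_{12})+\zeta(x_{23})+\zeta(x_{31})\bigr)-\frac12\wp'(x_{23})$
is odd and elliptic. It is cyclically invariant by the addition formula for
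$\zeta$, and $\partial_1\chi=\bigl(\wp(x_{12})-\wp(x_{13})\bigr)\wp(x_{23})$. Hence
$$
w=\sum_\epsilon T^\epsilon\,
\chi(x_1+\epsilon_1\omega,\,x_2+\epsilon_2\omega,\,x_3+\epsilon_3\omega)
$$
solves (\ref{E:first}). The difference of the two sides of (\ref{E:zero}) is odd
and elliptic in each variable. So it suffices to show that it has no poles. By
symmetry we need only consider the planes $x_{12}=j\omega$ with $j=0,1$.

\medskip\noindent$\bullet$
Put $x_1=j\omega+x/2$, $x_2=-x/2$ and $x_3=-y$, and denote $\partial_y$ by a dot. We have
$U_{12}=Cx^{-2}+C'+O(x^2)$ with $C=C^j$ and $[C,C']=0$. Let $Z$ and $u$ be the values of
$u_1-u_2$ and $u_3$ at $x=0$. The relations above give $[u,C]=0$.

We claim that $\Phi_C(Z)=0$. For $j=0$ this holds because $Z$ anticommutes with $P$.
For $j=1$ we have $C=2\Pi$, where $\Pi=Q/n$ is a projector, and
$\Phi_C(Z)=8\,\Pi Z\Pi$. Here $Z$ is a linear combination of $Q^{13}+P^{23}-g$ and
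$Q^{23}+P^{13}-g$. Multiplying either of them on both sides by $Q^{12}$ gives
$(2-gn)Q^{12}=0$. This proves the claim.

\medskip\noindent$\bullet$
We have $u_1-u_2=Z+\frac x2\dot u+\frac{x^2}8\ddot Z+\dots$ and
$u_3=u+\frac x2\dot Z+\frac{x^2}8\ddot u+\dots$. So (\ref{E:first}) gives
$$
2w=-\frac{[Z,C]}x+2w_0(y)+x\Bigl([Z,C'+u]+\frac18[\ddot Z,C]\Bigr)+O(x^2),
\qquad\dot w_0=[C',u].
$$
Thus $[w_0,C]$ is constant. It is also odd in $y$, so it is zero. Substituting these
expansions into (\ref{E:zero}), we find that the polar part of the difference of
its two sides is $-\Phi_C(Z)x^{-3}+\frac18\Phi_C(\ddot Z)x^{-1}=0$.
\end{proof}

\begin{remark}
The explicit lists above do not cover the case $gn=2$, the case $\fg\ne\fsl_n$, or
the trigonometric and rational potentials outside Theorem \ref{T:decay}. For
these we have proved only the structure statement of Theorem \ref{T:main}(1). The
last class includes the potentials obtained in \cite{CM} from trigonometric
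solutions of AYBE. We have also not considered cubic integrals of a more general
form than (\ref{E:I}).
\end{remark}

\end{document}
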